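\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\cC{\mathcal C}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cI{\mathcal I}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cU{\mathcal U}
\def\R{\mathfrak R}
\def\B{\mathfrak B}
\def\slh{\mathfrak{sl}_h}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\pagestyle{plain}

\title{Invariant theory for arc spaces in several variables: special linear group}
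\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $SL_h(\C)$ act on any number of copies of its standard representation. We prove the first and second fundamental theorems of invariant theory for arcs in two variables: the invariants are generated by the partial derivatives of the determinants, and the relations by explicit quadrics. The first theorem fails for arcs in three or more variables. These results follow from a duality between the invariants and the covariants of schemes of commuting matrices, which holds for arcs and jets in any number of variables.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Classical invariant theory}
We work over $\C$. Let $G=SL_h(\C)$, $W=\C^h$, $F=\C^p$, and let $V=F\otimes W=W^{\oplus p}$ be the space of $p\times h$ matrices. Write $[u_1,\dots,u_h]$ for the determinant formed from the rows $u_1,\dots,u_h$. The \emph{first fundamental theorem} (FFT) says that these determinants generate $\C[V]^G$. The \emph{second fundamental theorem} (SFT) says that the Pl\"ucker quadrics generate the relations among them \cite{W}.

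\subsection{Arc spaces}
For an affine scheme $X$, the space $J^d_\infty(X)$ of arcs in $d$ variables is defined by
$$\Hom(\Spec R,J^d_\infty(X))=\Hom(\Spec R[[t_1,\dots,t_d]],X).$$
Thus $\C[J^d_\infty(V)]$ is the ring of differential polynomials in the entries of a $p\times h$ matrix, with commuting derivations $\partial_1,\dots,\partial_d$. The group $J^d_\infty(G)$ acts on it by gauge transformations. Partial derivatives of classical invariants are invariant, which gives a homomorphism
\begin{equation}\label{eq:compare}
\C[J^d_\infty(V/\!\!/G)]\to\C[J^d_\infty(V)]^{J^d_\infty(G)}.
\end{equation}

For $d=1$, this map was studied for general reductive groups by Linshaw, Schwarz and Song \cite{LSS}. By constructing standard monomial bases, Linshaw and Song then proved the FFT and SFT for $GL_h$, $Sp_h$ and $SL_h$, acting on vectors and covectors, over any algebraically closed field \cite{LS1,LS2,LS3}. The FFT for $SO_h(\C)$ is proved in \cite{SO}, and the relations among derivatives of minors also appear in \cite{FM}. All of these papers concern one variable. We ask in how many variables the fundamental theorems remain true.

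\subsection{Arcs in two variables}
Our main result is the following. We use multi-index notation $\partial^\alpha$.

\begin{thm}\label{thm:main}
Let $d=2$, and let $h,p\geq1$ be arbitrary.
\begin{enumerate}
\item The ring $\C[J^2_\infty(V)]^{J^2_\infty(SL_h)}$ is generated by the elements $\partial^\alpha[u_1,\dots,u_h]$.
\item Regard these generators as alternating in the $u_i$. The ideal of relations among them is generated by the quadrics
\begin{equation}\label{eq:relations}
\sum_{\sigma\in S_{h+j}}\sign(\sigma)\,\big(\partial^\alpha[u_{\sigma(1)},\dots,u_{\sigma(h)}]\big)\,[u_{\sigma(h+1)},\dots,u_{\sigma(h+j)},v_1,\dots,v_{h-j}]
\end{equation}
with $0\leq|\alpha|<j\leq h$, together with all their partial derivatives.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:sl2}
For $d=2$ and $G=SL_2$, the map \eqref{eq:compare} is an isomorphism for all $p$. In particular, the scheme of two-variable arcs in the variety of skew-symmetric matrices of rank at most $2$ is integral.
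\end{cor}

\subsection{Commuting matrices}
Our proof uses a description of the invariants that is valid much more generally. Let $A$ be a finitely generated commutative algebra with unit, and let $U=\C^m$. Let $\cO_m$ be the coordinate ring of the \emph{scheme} of algebra homomorphisms $A\to\End(U)$, and let
$$\rho:A\to\cO_m\otimes\End(U)$$
be the universal homomorphism. An element $v\in V\otimes A$ is a $p\times h$ matrix over $A$, so $\rho(v)$ is a $pm\times hm$ matrix over $\cO_m$. Its minors of size $hm$ form an element of $\cO_m\otimes\bigwedge^{hm}(F\otimes U)$. We write $H_0$ for Lie algebra coinvariants.

\begin{thm}\label{thm:duality}
For all $A$ and all $h,p,m\geq1$, there is an isomorphism
$$\Phi:H_0\big(\slh\otimes A,\,S^{hm}(V\otimes A)\big)\to\Big(\cO_m\otimes{\textstyle\bigwedge}^{hm}(F\otimes U)\Big)^{SL(U)}$$
which sends the class of $v^{hm}$ to the vector of minors of size $hm$ of $\rho(v)$.
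\end{thm}

If $A$ is finite-dimensional, the left side is dual to the space of $SL_h(A)$-invariants of degree $hm$ on $V\otimes A$. This covers finite jets. If $A=\C[t_1,\dots,t_d]$, its graded dual is the space of invariants of degree $hm$ on $J^d_\infty(V)$. In that case $\Spec\cO_m$ is the \emph{commuting scheme} $\cC^d_m$, defined by the equations $[X_i,X_j]=0$ on $d$ matrices of size $m$. So every invariant is obtained by evaluating the arc at generic commuting matrices and taking coefficients of maximal minors. A version for arbitrary $SL_h$-modules is given in Corollary \ref{cor:allreps}.

\begin{cor}\label{cor:equiv}
Fix $d$ and $m$. The scheme $\cC^d_m$ is integral if and only if, for all $h$ and $p$, every invariant of degree $hm$ on $J^d_\infty(V)$ is a polynomial in the $\partial^\alpha[u_1,\dots,u_h]$.
\end{cor}

The scheme $\cC^2_m$ is irreducible of dimension $m^2+m$ \cite{MT}. Theorem \ref{thm:main}(1) is therefore equivalent to the reducedness of $\cC^2_m$ for all $m$. This long-standing problem was recently settled by Sempliner and Yang. We need the following case of their theorem.

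\begin{thm}[\cite{SY}]\label{thm:SY}
The complex scheme $\cC^2_m$ is normal and Cohen--Macaulay. In particular, it is reduced.
\end{thm}

For the reader's convenience, Section \ref{sec:SY} deduces this case from earlier work of Ginzburg \cite{Gi}.

\subsection{Sharpness}
In Theorem \ref{thm:main}, one cannot increase the number of variables, and one cannot replace $SL_h$ by $GL_h$.

\begin{thm}\label{thm:failure}
\begin{enumerate}
\item Let $d\geq3$. For every $m_0\geq1$ there is a constant $c$ such that, whenever $h\geq c$ and $p\geq h+c$, the ring $\C[J^d_\infty(V)]^{J^d_\infty(SL_h)}$ is not generated by its elements of degree at most $hm_0$.
\item Let $d\geq4$ and $2\leq h\leq p-2$. Some invariant of degree $4h$ is not a polynomial in the $\partial^\alpha[u_1,\dots,u_h]$.
\item Let $d\geq2$ and $p,q>h$. The invariants of $J^d_\infty(GL_h)$ on $J^d_\infty(W^{\oplus p}\oplus W^{*\oplus q})$ are not generated by derivatives of classical invariants.
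\end{enumerate}
\end{thm}

Unlike \cite{LS3}, Theorem \ref{thm:main} is limited to characteristic zero, does not allow covectors, and does not provide a monomial basis. We do not know whether the FFT in two variables holds for $SL_h$ with covectors when $h\geq3$, or for symplectic groups of higher rank.

\subsection{Related work}
Feigin and Loktev \cite{FL} initiated the study of $\slh\otimes A$-modules such as $S^n(W\otimes A)$ in several variables, and related them to Hilbert schemes. Lemma \ref{lem:generate} below is theirs. For $h=p=1$, Theorem \ref{thm:duality} is the known isomorphism between $\cO_m^{GL(U)}$ and the symmetric tensors in $A^{\otimes m}$; see Vaccarino \cite{V}. Our proof uses the trace identities of Procesi \cite{P} and Razmyslov \cite{R}. Determinants of evaluated matrices are familiar from semi-invariants of quivers \cite{DW,SV}. The passage from pairwise vanishing conditions to global sections in our proof of the SFT is modelled on Haiman's treatment of the powers of the ideal generated by alternating polynomials \cite{H}.

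\section{Coinvariants and covariants}\label{sec:duality}

Throughout this section we fix $A$, $h$ and $m$, and put $n=hm$. For an element $b$ of an algebra, $b_{(i)}$ denotes $b$ placed in the $i^{\text{th}}$ factor of the $n^{\text{th}}$ tensor power. For a set $J$ of indices, $\Alt_J=\sum\sign(\sigma)\sigma$, summed over all permutations of $J$.

\subsection{Trace identities}
Consider the algebras
$$\cE=\big(\cO_m\otimes\End(U^{\otimes n})\big)^{GL(U)},\qquad \cH=S(A)\otimes(A^{\otimes n}\rtimes S_n).$$
Here $S(A)$ is the symmetric algebra of the vector space $A$, and its generator corresponding to $b\in A$ is written $\tr(b)$. There is a homomorphism $\cH\to\cE$ sending $\tr(b)$ to $\tr\rho(b)$, sending $b_{(i)}$ to $\rho(b)_{(i)}$, and letting $S_n$ permute the factors of $U^{\otimes n}$. For $J\subset\{1,\dots,n\}$ and $b\in A$, let
\begin{equation}\label{eq:chi}
\chi_J(b;s)=\exp\big(\tr\log(1+sb)\big)\prod_{i\in J}(1+sb_{(i)})^{-1}\,\Alt_J\ \in\ \cH[[s]].
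\end{equation}
The following form of the theorem of Procesi and Razmyslov is proved in Section \ref{sec:trace}.

\begin{lemma}\label{lem:trace}
The map $\cH\to\cE$ is surjective. Its kernel is the two-sided ideal $\cI$ generated by $\tr(1)-m$ and the coefficients of $s^{m+1-|J|}$ in $\chi_J(b;s)$, for all $b\in A$ and $|J|\leq m+1$.
\end{lemma}

\subsection{An action on the coinvariants}
Let $e_1,\dots,e_h$ be the standard basis of $W$, and let $E_{kl}$ be the matrix units.

\begin{lemma}[\cite{FL}]\label{lem:generate}
The $\slh\otimes A$-module $S^j(W\otimes A)$ is generated by $S^j(e_1\otimes A)$.
\end{lemma}
\begin{proof}
Put $e=e_1\otimes1$. We show that every product $y$ of $j$ elements of the form $e_l\otimes a$ lies in the submodule generated by $S^j(e_1\otimes A)$. We use induction on the number of factors different from $e$. If all factors have $l=1$, there is nothing to prove. Otherwise write $y=(e_l\otimes a)e^ky'$, where $l\neq1$ and no factor of $y'$ equals $e$. Then
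$$(k+1)\,y=(E_{l1}\otimes a)\cdot(e^{k+1}y')-e^{k+1}\big((E_{l1}\otimes a)\cdot y'\big).$$
The induction hypothesis applies to $e^{k+1}y'$ and to each product in the last term.
\end{proof}

Let
$$\cN=H_0\big(\slh\otimes A,\,(W\otimes A)^{\otimes n}\big).$$
We make $(W\otimes A)^{\otimes n}$ an $\cH$-module as follows. The algebra $A^{\otimes n}$ acts by multiplication, $\sigma\in S_n$ acts as $\sign(\sigma)$ times the permutation of the factors, and $\tr(b)$ acts as $\frac1h\sum_ib_{(i)}$. These operators commute with $\slh\otimes A$, so they act on $\cN$.

\begin{prop}\label{prop:action}
The action of $\cH$ on $\cN$ factors through $\cE$.
\end{prop}
\begin{proof}
We check the relations of Lemma \ref{lem:trace}. The element $\tr(1)$ acts as $n/h=m$.

For $l=(l_1,\dots,l_n)$, let $\cN_l\subset\cN$ be the image of $e_{l_1}\otimes\cdots\otimes e_{l_n}\otimes A^{\otimes n}$. It is an $A^{\otimes n}$-submodule. The elements $(E_{11}-E_{kk})\otimes b$ act as zero on coinvariants, so on $\cN_l$ we have
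$$\sum_{i:\,l_i=1}b_{(i)}=\sum_{i:\,l_i=k}b_{(i)},\qquad 1\leq k\leq h.$$
Taking $b=1$, we see that $\cN_l=0$ unless each of $1,\dots,h$ occurs exactly $m$ times in $l$. For general $b$, we see that $\tr(b)$ acts on $\cN_l$ as $\sum_{l_i=1}b_{(i)}$. Therefore
\begin{equation}\label{eq:det}
\exp\big(\tr\log(1+sb)\big)=\prod_{i:\,l_i=1}(1+sb_{(i)})\quad\text{on }\cN_l.
\end{equation}

Let $|J|=j$. Because of the sign twist, $\Alt_J$ acts by symmetrizing the factors in $J$. Its image in $(W\otimes A)^{\otimes n}$ is $S^j(W\otimes A)\otimes(W\otimes A)^{\otimes(n-j)}$. For $x\in\slh\otimes A$, the elements $xy\otimes z$ and $-y\otimes xz$ of this tensor product have the same class in $\cN$. By Lemma \ref{lem:generate}, $\Alt_J\cN$ is thus contained in the sum of those $\cN_l$ for which $l_i=1$ for all $i\in J$.

If $j=m+1$, all these $\cN_l$ vanish, so $\Alt_J$ acts as zero. If $j\leq m$, then by \eqref{eq:det} the factor in front of $\Alt_J$ in \eqref{eq:chi} acts on each nonzero such $\cN_l$ as
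$$\prod_{i\notin J,\ l_i=1}(1+sb_{(i)}).$$
This product has $m-j$ factors, so its coefficient of $s^{m+1-j}$ is zero.
\end{proof}

\subsection{The duality}
Let $\Omega$ be a generator of the line $\bigwedge^n(W^*\otimes U)\subset(W^*\otimes U)^{\otimes n}$, viewed as a linear map $W^{\otimes n}\to U^{\otimes n}$. Its values are $SL(U)$-invariant. For $\sigma\in S_n$, $x\in\End(W)$ and $Y\in\End(U)$, we have
\begin{equation}\label{eq:Omega}
\sigma\Omega=\sign(\sigma)\,\Omega\sigma,\qquad \sum_iY_{(i)}\,\Omega\,x_{(i)}=\tr(x)\tr(Y)\,\Omega.
\end{equation}
The second identity says that an endomorphism of $W^*\otimes U$, extended as a derivation, acts on the top exterior power by its trace. Let $\cM=(\cO_m\otimes U^{\otimes n})^{SL(U)}$, and define
$$\phi:W^{\otimes n}\otimes A^{\otimes n}\to\cM,\qquad \phi(w\otimes a)=\rho^{\otimes n}(a)\,\Omega(w).$$

\begin{prop}\label{prop:multilinear}
The map $\phi$ induces an isomorphism of $\cH$-modules $\cN\to\cM$.
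\end{prop}
\begin{proof}
By \eqref{eq:Omega} and the commutativity of $A$,
$$\phi\big((x\otimes b)\cdot y\big)=\tr(x)\tr\rho(b)\,\phi(y)\qquad\text{for }x\in\End(W),\ b\in A.$$
Taking $x\in\slh$ shows that $\phi$ factors through $\cN$. Taking $x=1$ shows that it commutes with $\tr(b)$. It commutes with $A^{\otimes n}$ by definition, and with $S_n$ by \eqref{eq:Omega}. By Proposition \ref{prop:action}, $\phi:\cN\to\cM$ is a map of $\cE$-modules.

By Schur--Weyl duality, $H_0(\slh,W^{\otimes n})$ and $\cM_0=(U^{\otimes n})^{SL(U)}$ are irreducible $S_n$-modules, whose shapes are transposed rectangles. The nonzero map $\Omega$ is therefore an isomorphism between them, up to the sign twist. Its inverse gives an $S_n$-equivariant map $\iota:\cM_0\to\cN$. The composite $\phi\iota$ is the inclusion $\cM_0\subset\cM$, and the image of $\iota$ generates $\cN$ over $A^{\otimes n}$.

Decompose $U^{\otimes n}=\bigoplus_\lambda S_\lambda U\otimes\Sigma_\lambda$, with $\Sigma_\lambda$ irreducible under $S_n$. As a right $S_n$-module,
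$$\cE=\bigoplus_\lambda\Hom_{GL(U)}(S_\lambda U,\cO_m\otimes U^{\otimes n})\otimes\Sigma_\lambda^*.$$
The module $\cM_0$ is the $\Sigma_\lambda$ with $S_\lambda U=(\det U)^h$. Hence the action map $\cE\otimes_{\C S_n}\cM_0\to\cM$ is an isomorphism. So $\iota$ extends to a map of $\cE$-modules $\psi:\cM\to\cN$. This map is surjective, and $\phi\psi$ is the identity. It follows that both maps are bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
Tensor the isomorphism of Proposition \ref{prop:multilinear} with $F^{\otimes n}$ and with the sign character, and take $S_n$-coinvariants. The source becomes $H_0(\slh\otimes A,S^n(V\otimes A))$, and the target becomes $(\cO_m\otimes\bigwedge^n(F\otimes U))^{SL(U)}$. Up to a fixed nonzero scalar, $v^n$ is sent to the image of $\Omega$ under $\bigwedge^n\rho(v)$. This is the vector of minors of size $n$.
\end{proof}

By polarization, the next statement describes the arc and jet invariants of every $SL_h$-module. Regard $\cO_m\otimes U$ as a module over $A\otimes\cO_m$. For a partition $\lambda$, let $\cU_\lambda$ be the result of applying to it the Schur functor of the transpose of $\lambda$, with tensor powers taken over $A\otimes\cO_m$.

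\begin{cor}\label{cor:allreps}
If $\lambda^1,\dots,\lambda^r$ are nonempty partitions of total size $hm$, then
$$H_0\Big(\slh\otimes A,\ \bigotimes_{i=1}^r(S_{\lambda^i}W\otimes A)\Big)\cong\big(\cU_{\lambda^1}\otimes_{\cO_m}\cdots\otimes_{\cO_m}\cU_{\lambda^r}\big)^{SL(U)}.$$
\end{cor}
\begin{proof}
Divide the $n$ tensor factors into blocks of sizes $|\lambda^i|$. On both sides of Proposition \ref{prop:multilinear}, divide by the images of all $b_{(i)}-b_{(j)}$ with $i,j$ in the same block, and then apply a Young symmetrizer to each block. These operations commute with $H_0$ and with taking $SL(U)$-invariants.
\end{proof}

\section{Application to arc spaces}\label{sec:arcs}

In this section and the next, $A=\C[t_1,\dots,t_d]$, so $\cO_m=\C[\cC^d_m]$. All spaces are graded by the total order of the derivatives, which we call the \emph{weight}. For fixed $m$ the weight spaces are finite-dimensional, and duals are graded duals.

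\subsection{Restriction to diagonal matrices}
Let $\B=\C[J^d_\infty(V)]^{J^d_\infty(SL_h)}$. A differential polynomial depends on a finite jet, and the arc group acts on finite jets through a connected algebraic group. Invariance is therefore the same as being annihilated by $\slh\otimes A$. The center of $SL_h$ shows that invariants occur only in degrees divisible by $h$. Let $\B_m$ be the part of degree $hm$.

A form $f$ of degree $hm$ corresponds to the linear functional on $S^{hm}(V\otimes A)$ given by $v^{hm}\mapsto f(v)$. By Theorem \ref{thm:duality},
\begin{equation}\label{eq:dual}
\B_m^*\cong(\cO_m\otimes L)^{GL(U)},\qquad L={\textstyle\bigwedge}^{hm}(F\otimes U)\otimes(\det U)^{-h}.
\end{equation}
We think of the right side as the space of equivariant maps $\cC^d_m\to L$. By the Cauchy formula, the irreducible $GL(U)$-modules occurring in $L$ are those whose highest weights $\lambda$ satisfy
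\begin{equation}\label{eq:types}
\sum_i\lambda_i=0,\qquad -h\leq\lambda_i\leq p-h.
\end{equation}
The zero weight space of $L$ is $(\bigwedge^hF)^{\otimes m}$. The Weyl group $S_m$ acts on it by permuting the factors, since the sign from the exterior algebra cancels the sign from $(\det U)^{-h}$.

Let $\R=\C[J^d_\infty(\bigwedge^hF)]$ be the polynomial ring on the symbols $\partial^\alpha[u_1,\dots,u_h]$, and let $Q:\R\to\B$ be the natural homomorphism. The dual of the part $\R_m$ of degree $m$ is $S^m(\bigwedge^hF\otimes A)$. We identify it with the space $P_m$ of $S_m$-equivariant polynomial maps
$$f:(\C^d)^m\to({\textstyle\bigwedge}^hF)^{\otimes m},$$
so that $y^m$ corresponds to $y(z_1)\otimes\cdots\otimes y(z_m)$. We also identify $(z_1,\dots,z_m)\in(\C^d)^m$ with a $d$-tuple of diagonal matrices.

\begin{lemma}\label{lem:res}
The dual of $Q:\R_m\to\B_m$ is the map $\res:(\cO_m\otimes L)^{GL(U)}\to P_m$ given by restriction to diagonal matrices.
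\end{lemma}
\begin{proof}
For $v\in V\otimes A$, let $\Delta\in\bigwedge^hF\otimes A$ be its vector of $h$-minors. The dual of $Q$ sends $v^{hm}$ to $\Delta^m$. At a diagonal point, $\rho(v)$ is the direct sum of the matrices $v(z_i)$, so its vector of minors is $\Delta(z_1)\otimes\cdots\otimes\Delta(z_m)$. The lemma follows, since the powers $v^{hm}$ span $S^{hm}(V\otimes A)$.
\end{proof}

Let $\mathfrak n_m\subset\cO_m$ be the ideal of functions vanishing on all simultaneously diagonalizable tuples. An equivariant map vanishes on the diagonal tuples exactly when it vanishes on their conjugates. Thus
\begin{equation}\label{eq:coker}
\big(\B_m/Q(\R_m)\big)^*\cong(\mathfrak n_m\otimes L)^{GL(U)}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:equiv}]
The diagonalizable tuples form an irreducible set, which contains the open subset where $X_1$ has distinct eigenvalues. So $\cC^d_m$ is integral if and only if $\mathfrak n_m=0$. In that case \eqref{eq:coker} vanishes. Otherwise $\mathfrak n_m$ contains an irreducible $GL(U)$-module, on which the center acts trivially. By \eqref{eq:types}, its dual occurs in $L$ when $h$ and $p-h$ are large, and then \eqref{eq:coker} is nonzero.
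\end{proof}

\subsection{Relations}
Now let $d=2$. For $0\leq j\leq h$, let
$$\pi_j:{\textstyle\bigwedge}^hF\otimes{\textstyle\bigwedge}^hF\to{\textstyle\bigwedge}^{h+j}F\otimes{\textstyle\bigwedge}^{h-j}F$$
be the map that moves $j$ vectors from the second factor to the first, using the coproduct and the product. We apply it to the first two factors of $(\bigwedge^hF)^{\otimes m}\subset L$. Up to sign, it is then the operator $E_{12}^j/j!$, where now $E_{12}\in\End(U)$. Let $D_m\subset P_m$ be the space of all $f$ such that $\pi_jf$ vanishes to order at least $j$ along $z_1=z_2$, for $1\leq j\leq h$. We set $D_1=P_1$.

\begin{prop}\label{prop:image}
For $d=2$, the image of $\res$ is $D_m$.
\end{prop}
\begin{proof}
We may assume $m\geq2$. By Theorem \ref{thm:SY}, $\cC=\cC^2_m$ is a normal variety. Let $\cC^\circ$ be the open set of pairs with $m$ distinct joint eigenvalues. Such a pair is conjugate to a diagonal pair, and the conjugating matrix is unique up to the normalizer of the diagonal torus. So every $f\in P_m$ extends uniquely to an equivariant morphism $\tilde f:\cC^\circ\to L$. By normality, $f$ is in the image of $\res$ if and only if $\tilde f$ has no pole along any divisor.

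The pairs for which $X_1$ has a given Jordan type with $e$ distinct eigenvalues form a vector bundle over the set of such $X_1$, whose fiber is the centralizer of $X_1$. This bundle is irreducible of dimension $m^2+e$. The stratum with $e=m$ lies in $\cC^\circ$. There are two strata with $e=m-1$, and the one on which $X_1$ is diagonalizable meets $\cC^\circ$. So the only divisor in $\cC\setminus\cC^\circ$ is the closure $Z$ of the other stratum, on which $X_1$ has a Jordan block of size $2$.

Consider the family of commuting pairs
$$X_1=\begin{pmatrix}x_1&1\\0&x_1+\tau\end{pmatrix}\oplus\diag(x_3,\dots,x_m),\qquad
X_2=\begin{pmatrix}y_1&\xi\\0&y_1+\tau\xi\end{pmatrix}\oplus\diag(y_3,\dots,y_m).$$
Conjugation gives a dominant morphism $GL(U)\times\C^{2m}\to\cC$, under which the divisor $\tau=0$ dominates $Z$. Hence $\tilde f$ has no pole along $Z$ if and only if its restriction to this family has no pole at $\tau=0$.

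For $\tau\neq0$, the pair $(X_1,X_2)$ is the conjugate by $\exp(\tau^{-1}E_{12})$ of the diagonal pair with $z_2=z_1+\tau(1,\xi)$ and $z_i=(x_i,y_i)$ for $i\neq2$. Therefore
$$\tilde f(X_1,X_2)=\sum_{j=0}^h\pm\,\tau^{-j}\,(\pi_jf)\big(z_1,z_1+\tau(1,\xi),z_3,\dots,z_m\big).$$
The summands lie in different weight spaces of $L$. The $j^{\text{th}}$ summand is regular at $\tau=0$ exactly when $\pi_jf$ vanishes to order at least $j$ along $z_1=z_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Corollary \ref{cor:equiv} and Theorem \ref{thm:SY}.

For part (2), let $I\subset\R$ be the ideal generated by the quadrics \eqref{eq:relations} and their derivatives. As functionals on $P_m$, the elements of $I\cap\R_m$ are the linear combinations of coefficients of the polynomials
$$\partial_{z_1}^\alpha(\pi_jf)\big|_{z_1=z_2},\qquad |\alpha|<j\leq h.$$
So the annihilator of $I\cap\R_m$ is $D_m$. By Lemma \ref{lem:res}, the annihilator of $\ker Q\cap\R_m$ is the image of $\res$. These agree by Proposition \ref{prop:image}, so $I=\ker Q$.
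\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sl2}]
The ring $\C[J^2_\infty(V/\!\!/G)]$ is the quotient of $\R$ by the derivatives of the classical relations. The quadrics \eqref{eq:relations} with $\alpha=0$ are classical relations. For $h=2$, the remaining ones have $j=2$ and $|\alpha|=1$. Since the product $\bigwedge^2F\otimes\bigwedge^2F\to\bigwedge^4F$ is symmetric, each of them is half of a derivative of a quadric with $\alpha=0$. Now apply Theorem \ref{thm:main}.
\end{proof}

\section{Failure of the first fundamental theorem}

\begin{proof}[Proof of Theorem \ref{thm:failure}(1)]
We first recall a dimension count of Guralnick \cite{Gu}. Let $m=4r$ and $U=\C^4\otimes\C^r$. The matrix $X_1=(E_{12}+E_{23})\otimes1$ has centralizer of dimension $6r^2$, so its conjugacy class has dimension $10r^2$. It commutes with all matrices
$$(E_{12}+E_{23})\otimes M_1+E_{13}\otimes M_2+E_{14}\otimes M_3+E_{43}\otimes M_4.$$
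The commutator of two such matrices lies in $E_{13}\otimes\End(\C^r)$. The commuting pairs among them thus form a set of dimension at least $7r^2$. Hence $\dim\cC^d_m\geq\frac{17}{16}m^2$ for $d\geq3$.

For each decomposition $m=m_1+\cdots+m_k$ with all $m_i\leq m_0$, we have the subscheme $\prod_i\cC^d_{m_i}\subset\cC^d_m$ of block diagonal tuples. The conjugates of all these tuples lie in a $GL(U)$-stable closed set of dimension at most $m^2+dm_0m$. Fix $m$ so large that this set is a proper subset of $\cC^d_m$, and let $\mathfrak a$ be its ideal. Every power of $\mathfrak a$ is nonzero, and some power $\mathfrak a^N$ restricts to zero on each of the block diagonal subschemes. By \eqref{eq:types}, $(\mathfrak a^N\otimes L)^{GL(U)}\neq0$ once $h$ and $p-h$ are large enough.

On a block diagonal subscheme, the vector of minors of $\rho(v)$ is the exterior product of the vectors of minors of the blocks. So under \eqref{eq:dual}, the dual of the multiplication map $\B_{m_1}\otimes\cdots\otimes\B_{m_k}\to\B_m$ is restriction to that subscheme. The nonzero space $(\mathfrak a^N\otimes L)^{GL(U)}$ therefore annihilates all products of invariants of degree at most $hm_0$.
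\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}(2)]
Let $m=4$. Let $\delta\in\cO_4$ be the determinant of the $4\times4$ matrix whose $i^{\text{th}}$ row lists the entries of the lower left $2\times2$ block of $X_i$. For a diagonalizable tuple, the matrices $1,X_1,\dots,X_4$ are linearly dependent, so $\delta\in\mathfrak n_4$. On the other hand, the four matrix units in the lower left block commute, so $\delta\neq0$.

The function $\delta$ is a semi-invariant of the block upper triangular subgroup. It generates the self-dual irreducible module of highest weight $(2,2,-2,-2)$. By \eqref{eq:types}, this module occurs in $L$ when $2\leq h\leq p-2$. The claim follows from \eqref{eq:coker}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}(3)]
By setting the other variables equal to zero, we may assume that $d=2$ and $p=q=h+1$. An arc is a pair $(a,b)$ of matrices of sizes $(h+1)\times h$ and $h\times(h+1)$. The group acts by $(a,b)\mapsto(ag,g^{-1}b)$, and the classical invariants are generated by the entries of $X=ab$.

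Let $\Delta$ be the row vector of signed maximal minors of $a$, and let $\Delta'$ be the corresponding column vector for $b$. Since $\Delta a=0$, the row vector $\Delta\,\partial_ia$ transforms into $\det(g)\,\Delta(\partial_ia)g$. Similarly, $(\partial_ib)\Delta'$ transforms into $\det(g)^{-1}g^{-1}(\partial_ib)\Delta'$. Hence
$$\omega=\Delta\,(\partial_1a\,\partial_2b-\partial_2a\,\partial_1b)\,\Delta'$$
is invariant. It takes the value $\pm1$ when $a$ is the identity matrix with the extra row $(t_1,0,\dots,0)$, and $b$ is the identity matrix with the extra column $(t_2,0,\dots,0)^T$.

The element $\omega$ is also invariant under $SL_{h+1}\times SL_{h+1}\times SL_2$, where the last factor acts on $(t_1,t_2)$. If it were a polynomial in the $\partial^\alpha X$, we could choose that polynomial to be invariant under this group, of degree $h+1$ and of weight $2$. By the Cauchy formula, the $SL_{h+1}\times SL_{h+1}$-invariants of degree $h+1$ in independent matrices $\partial^\alpha X$ form the $SL_2$-module $S^{h+1}(\C[\partial_1,\partial_2])$. Its part of weight $2$ is a sum of two copies of $S^2\C^2$, and has no nonzero invariants. This is a contradiction.
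\end{proof}

\section{Proof of Lemma \ref{lem:trace}}\label{sec:trace}

Let $\tilde\cO$ be the polynomial ring in the entries of generic $m\times m$ matrices $Y_b$ depending linearly on $b\in A$. Then $\cO_m$ is the quotient of $\tilde\cO$ by the entries of the matrices
\begin{equation}\label{eq:defining}
Y_aY_b-Y_{ab},\qquad Y_1-1.
\end{equation}
Let $\tilde\cE=(\tilde\cO\otimes\End(U^{\otimes n}))^{GL(U)}$. For $\sigma\in S_{n+k}$ and $b_1,\dots,b_k\in A$, let $\langle\sigma;b_1,\dots,b_k\rangle\in\tilde\cE$ be the partial trace, over the last $k$ factors, of
$$\sigma\circ(1^{\otimes n}\otimes Y_{b_1}\otimes\cdots\otimes Y_{b_k}).$$
We extend this notation linearly in $\sigma$. The part of $\tilde\cE$ of degree $k$ is the space of $S_k$-coinvariants of $A^{\otimes k}\otimes\End_{GL(U)}(U^{\otimes(n+k)})$. By Schur--Weyl duality it is spanned by these symbols. The only relations are multilinearity, simultaneous renumbering of the last $k$ indices, and
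\begin{equation}\label{eq:SW}
\langle\Alt_I\sigma;b_1,\dots,b_k\rangle=0,\qquad I\subset\{1,\dots,n+k\},\quad |I|=m+1.
\end{equation}

Draw $\sigma$ as a permutation diagram, close up its last $k$ strands, and place a bead labelled $b_i$ on the $i^{\text{th}}$ closing arc. The result has $n$ open strands and some loops. Multiplying the labels along each strand, and taking $\tr$ of the product along each loop, gives an element $\{\sigma;b_1,\dots,b_k\}$ of $\cH$. These elements span $\cH$, and each has the same image in $\cE$ as $\langle\sigma;b_1,\dots,b_k\rangle$.

Since $GL(U)$ is reductive, $\tilde\cE\to\cE$ is surjective, and hence so is $\cH\to\cE$. Applying reductivity and Schur--Weyl duality with one additional matrix variable, we see that the kernel of $\tilde\cE\to\cE$ is spanned by diagrams in which one bead is replaced by one of the matrices \eqref{eq:defining}. The corresponding elements of $\cH$ are zero, unless $Y_1-1$ is the only bead on a loop, in which case we get a multiple of $\tr(1)-m$. Consequently the kernel of $\cH\to\cE$ is spanned by the multiples of $\tr(1)-m$ and the elements $\{\Alt_I\sigma;b_1,\dots,b_k\}$ coming from \eqref{eq:SW}.

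We now simplify these last elements. Draw $\Alt_I$ as a box with $m+1$ entrances and $m+1$ exits. Outside the box, the diagram consists of:
\begin{itemize}
\item some number $r$ of paths from an exit back to an entrance;
\item $m+1-r$ paths from inputs to entrances, and as many from exits to outputs;
\item strands and loops that do not meet the box.
\end{itemize}
Permuting the entrances or the exits changes only the sign. So we may arrange that each returning path enters the box in the position where it left. This gives
$$\{\Alt_I\sigma;b_1,\dots,b_k\}=x\,\{\Alt_{J\cup\{n+1,\dots,n+r\}};c_1,\dots,c_r\}\,y,$$
where $x,y\in\cH$, the set $J\subset\{1,\dots,n\}$ has $m+1-r$ elements, and $c_i$ is the product of the labels on the $i^{\text{th}}$ returning path. The middle factor itself comes from \eqref{eq:SW}. It is symmetric and multilinear in the $c_i$, so it is a linear combination of its values at $c_1=\cdots=c_r=b$.

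It remains to check that
$$\sum_{r\geq0}\frac{s^r}{r!}\,\{\Alt_{J\cup\{n+1,\dots,n+r\}};b,\dots,b\}=\chi_J(b;s).$$
A permutation of $J\cup\{n+1,\dots,n+r\}$ consists of a permutation of $J$, an ordered chain of new indices inserted into each of its strands, and a set of cycles on the remaining new indices. A chain of length $l$ on the strand $i$ contributes $(-sb_{(i)})^l$, so the chains give the product $\prod_{i\in J}(1+sb_{(i)})^{-1}$. By the exponential formula, the cycles give $\exp\sum_{l\geq1}(-1)^{l-1}s^l\tr(b^l)/l$. This is \eqref{eq:chi}, so the kernel of $\cH\to\cE$ is $\cI$. \qed

\section{Proof of Theorem \ref{thm:SY}}\label{sec:SY}

Write $(X,Y)$ for a point of $\cC=\cC^2_m$. Let $K$ be the Koszul complex of the $m^2$ entries of $[X,Y]$, and let $H_i$ be its homology, so that $H_0=\cO_m$. The smooth locus $\cC^r$ of the scheme $\cC$ consists of the pairs whose joint centralizer has dimension $m$. These centralizers form a vector bundle $\mathfrak z$ on $\cC^r$. It is the kernel of the surjection from $K_1$ to the conormal bundle, so $H_i\cong\bigwedge^i\mathfrak z$ on $\cC^r$. In the stratification by the Jordan type of $X$, the strata of codimension at most one all meet $\cC^r$. So the complement of $\cC^r$ has codimension at least two.

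We use the following result of Ginzburg \cite[\S1.5]{Gi}: \emph{each $\bigwedge^i\mathfrak z$ extends to a maximal Cohen--Macaulay sheaf $N_i$ on the normalization of $\cC_{\mathrm{red}}$, and $N_0$ is its structure sheaf.} Restriction to $\cC^r$ gives maps $H_i\to N_i$, and it suffices to show that they are all bijective.

Suppose not, and let $Z$ be an irreducible component of the union of the supports of their kernels and cokernels. Let $c$ be its codimension in $\cC$. Let $s$ be the degree of the minimal polynomial of $X$, for a general point $(X,Y)\in Z$. We claim that
\begin{equation}\label{eq:codim}
c\geq m-s+3.
\end{equation}
The set $Z$ is stable under $(X,Y)\mapsto(X+\epsilon Y,Y)$, so $X+\epsilon Y$ has the same Jordan type as $X$ for small $\epsilon$. In particular $Y$ has a single eigenvalue on each generalized eigenspace of $X$. Let $\nu^1,\dots,\nu^e$ be the Jordan partitions of $X$. On the $i^{\text{th}}$ generalized eigenspace, $Y$ is confined to a subset of the centralizer of $X$ of some codimension $c_i\geq\ell(\nu^i)-1$, where $\ell$ denotes the number of parts. Thus $c\geq m-e+\sum c_i$. Since $s=\sum\nu^i_1$, we get
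$$c-(m-s)\geq\sum_i(c_i+\nu^i_1-1).$$
As $Z$ does not meet $\cC^r$, some $\nu^i$ has at least two parts. We show that its term in the sum is at least $3$. If $\nu^i_1=1$, then $Y$ must be scalar on this eigenspace, so $c_i\geq3$. If $\nu^i$ is $(2,1)$ or $(2,2)$, the nilpotent part of $X$ is the square of a regular nilpotent matrix. A general element of the centralizer with a single eigenvalue is then regular, which is not allowed for $Y$, so $c_i\geq2$. In all other cases $\ell(\nu^i)+\nu^i_1\geq5$. This proves \eqref{eq:codim}.

Localize at the generic point $\mathfrak p$ of $Z$. The ambient local ring is regular of dimension $m^2-m+c$. The identities $\tr(X^k[X,Y])=0$ for $0\leq k<s$ allow us to change the basis of $K_1$ so that $s$ of the equations become zero. Hence $K_{\mathfrak p}\cong K'\otimes\bigwedge\C^s$, where $K'$ is a Koszul complex of length $m^2-s$. Let $H'_i$ be its homology. Then:
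\begin{itemize}
\item the local hypercohomology of $K'$ vanishes in degrees less than $c-m+s$, since its terms are free;
\item $H'_i=0$ for $i>m-s$, since the ideal has height $m^2-m$;
\item $H^q_{\mathfrak p}(H'_i)=0$ for $2\leq q<c$, since it is a direct summand of $H^q_{\mathfrak p}(H_i)=H^q_{\mathfrak p}(N_i)$.
\end{itemize}
Consider the spectral sequence $H^q_{\mathfrak p}(H'_i)\Rightarrow H^{q-i}_{\mathfrak p}(K')$, whose differentials raise $q$ by at least two. The terms with $q\leq1$ have total degree at most $1$. All other nonzero terms have $q=c$, and total degree at least $3$ by \eqref{eq:codim}. So the terms with $q\leq1$ survive to the limit, which is zero in their degrees. It follows that $H^0_{\mathfrak p}(H_i)=H^1_{\mathfrak p}(H_i)=0$ for all $i$. These groups are the kernel and cokernel of $H_i\to N_i$ at $\mathfrak p$, contradicting the choice of $Z$. \qed

\end{document}
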